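\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Lorentz estimates for convolution operators]
{The possible Lorentz space estimates\\ for a convolution operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<q<\infty$ we determine exactly which families of inequalities
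$L^{p,r}\to L^{q,s}$, $1\le r,s\le\infty$, can be the ones satisfied by a single
convolution operator on $\R^d$. For $p=q$ we do the same for the inequalities
between restricted weak type and strong type. There every possibility occurs for
a compactly supported multiplier with all orders of smoothness below H\"ormander's
threshold $d|1/p-1/2|$. Beyond this range we prove that translation invariance
forces a self-improvement. The main tool is a sharp estimate for the heat kernel
on sets in high dimensions.
\end{abstract}
\subjclass[2020]{42B15, 46E30, 42A85, 46E35}
\keywords{Lorentz spaces, Fourier multipliers, weak type inequalities,
Sobolev embeddings, H\"ormander multiplier theorem}
\maketitle

\section{Introduction}
We study Lorentz space bounds for translation invariant operators on $\R^d$, at a
fixed pair of exponents $1<p\le q<\infty$. The secondary exponents
$1\le r,s\le\infty$ are encoded by the point
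\[
z=(\rho,\sigma)=(1/r',1/s)\in[0,1]^2 .
\]
For a tempered distribution $K$ let $\|K\|_z$ be the least constant in
\begin{equation}\label{def}
|\inn{K*f}{g}|\le \|K\|_z\,\|f\|_{p,r}\|g\|_{q',s'},\qquad f,g\in\mathcal S,
\end{equation}
where $\inn fg=\int fg$. It is comparable to the best constant in the a priori
inequality $\|K*f\|_{q,s}\le A\|f\|_{p,r}$. The \emph{Lorentz region} of $K$ is
\[
\cT_{p,q}(K)=\{z\in[0,1]^2:\|K\|_z<\infty\}.
\]
The points $(0,0)$, $(1/p',0)$, $(0,1/q)$ and $(1/p',1/q)$ correspond to restricted
weak type, weak type, restricted strong type and strong type $(p,q)$.

Many endpoint theorems are statements about this region. For the Riesz potentials
it is $\{\rho+\sigma\le1\}$, which is the Lorentz form of the Sobolev embedding
theorem \cite{oneil}. Seeger and Trebels \cite{st} found the corresponding
conditions for all embeddings between Besov and Triebel--Lizorkin spaces of Lorentz
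type. They used them to compare sharp H\"ormander conditions, in connection with the
endpoint multiplier bound $L^p\to L^{p,2}$ of \cite{seeger}. For averages over
curves, restricted weak type bounds \cite{christ} came first, and the passage to
strong type \cite{stovall} used further geometry. It is natural to ask how much of
this behavior is due to translation invariance alone.

Call a nonempty set $C\subset[0,1]^2$ \emph{admissible} if it is convex, is a
countable union of closed sets, and contains $[0,\rho]\times[0,\sigma]$ whenever it
contains $(\rho,\sigma)$. Our main results are as follows.

\begin{theorem}\label{offdiag}
Let $d\ge1$, $1<p<q<\infty$, and let $C\subset[0,1]^2$ be nonempty. There is a
kernel $K$ on $\R^d$ with $\cT_{p,q}(K)=C$ if and only if one of the following holds.

(i) $q\ne p'$, and $C$ is admissible.

(ii) $q=p'$, and $C$ is admissible and symmetric under
$(\rho,\sigma)\mapsto(\sigma,\rho)$.

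\noindent In case (ii) one can take for $K$ a compactly supported probability density.
\end{theorem}

For $p=q$, the estimates that follow trivially from $L^p$ boundedness are those with
$r\le p\le s$. They form the rectangle $R_p=[0,1/p']\times[0,1/p]$.

\begin{theorem}\label{diag}
Let $d\ge1$, $1<p<\infty$, $p\ne2$, and let $C\subset R_p$ be nonempty. There is a
kernel $K$ on $\R^d$ with $\cT_{p,p}(K)\cap R_p=C$ if and only if $C$ is admissible.
The multiplier $\widehat K$ can be chosen to be supported in $\{1\le|\xi|\le2\}$ and to
belong to the H\"older class $C^\gamma$ for every $0<\gamma<d|1/p-1/2|$.
\end{theorem}

The number $d|1/p-1/2|$ cannot be increased, since compactly supported multipliers
of higher smoothness are bounded on $L^p$. The case $p=2$ has to be excluded:
testing on modulated and dilated bump functions shows that restricted weak type
$(2,2)$ implies $\widehat K\in L^\infty$.

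\begin{remark}
Here are some special cases.

(a) For $1<p<2$ there is a multiplier operator which maps $L^{p,1}$ to $L^p$ but
maps no $L^{p,r}$, $r>1$, to $L^{p,\infty}$. Equivalently, for $p>2$ an operator of
weak type $(p,p)$ need not map $L^{p,1}$ to any $L^{p,s}$ with $s<\infty$.

(b) For $p\ne2$ a multiplier operator can map $L^{p,r}$ to $L^{p,s}$ for all
$r\le p\le s$, with the single exception of $r=s=p$.

(c) Let $1<p<q<\infty$, $q\neq p'$. Every $L^{q,s}$, $1\le s\le\infty$, is the
optimal Lorentz target for some space of potentials $K*L^p$. For the Sobolev spaces
one has $s=p$.

(d) Let $1<p<2$ and $1\le r_0\le\infty$. There is a measure $\mu$ such that the
Fourier transform maps $L^{p,r}$ to $L^2(\mu)$ exactly when $r\le r_0$. Indeed, take
$q=2$, $C=[0,1/r_0']\times[0,1]$ and $d\mu=|\widehat K|^2d\xi$. In the Stein--Tomas
setting the endpoint estimate always holds with $r=2$, see \cite{bs}.
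\end{remark}

\begin{remark}
Zafran \cite{zafran} constructed multipliers of weak type but not of strong type
$(p,p)$, for $1<p<2$. Cowling and Fournier \cite{cf} extended this to general groups,
separated restricted weak type from weak type, and asked about the analogue of
Zafran's theorem for $p>2$; that case is contained in (a). Hare and Sato \cite{hs}
distinguished spaces of Lorentz multipliers with different values of $1/s-1/r$.
These results compare individual estimates, and we know of no earlier description of
the possible Lorentz regions of a convolution operator. The analogous problem for
Hardy--Littlewood maximal operators was solved by Kosz \cite{kosz}, in a setting
where the underlying metric measure space can be chosen freely.
\end{remark}

Let $\mathrm{Cv}_{p,q}(z)$ be the space of kernels with $\|K\|_z<\infty$. Applying
the theorems to the smallest allowed set containing a given point, we obtain all
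embeddings between these spaces.

\begin{corollary}
Let $1<p\le q<\infty$, $(p,q)\ne(2,2)$, and $z_i=(\rho_i,\sigma_i)$. If $p=q$, assume
$z_0,z_1\in R_p$. Then $\mathrm{Cv}_{p,q}(z_0)\subset\mathrm{Cv}_{p,q}(z_1)$ if and
only if one of the following holds.

(i) $q\ne p'$, $\rho_1\le\rho_0$, $\sigma_1\le\sigma_0$.

(ii) $q=p'$, $\max\{\rho_1,\sigma_1\}\le\max\{\rho_0,\sigma_0\}$,
$\rho_1+\sigma_1\le\rho_0+\sigma_0$.
\end{corollary}

We add two complementary results. The first shows that outside $R_p$ translation
invariance does produce new estimates.

\begin{theorem}\label{improve}
Let $1\le s<p<\infty$. A convolution operator on $\R^d$ which maps $L^{p,1}$ to
$L^{p,s}$ also maps $L^{p,r}$ to $L^p$, where $1/r=1/p+1/s'$.
\end{theorem}

For $s=1$ this is known, see Colzani \cite{colzani}. The theorem and its dual show
that the segments $\{0\}\times[0,\sigma]$, $\sigma>1/p$, and $[0,\rho]\times\{0\}$,
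$\rho>1/p'$, force further points of $R_p$ into the Lorentz region. Hence Theorem
\ref{diag} becomes false if $R_p$ is replaced by any larger admissible set. The
second result concerns positive kernels for arbitrary $p<q$.

\begin{theorem}\label{positive}
Let $1<p<q<\infty$ and $0\le c\le2$. There is a compactly supported probability
density $K$ on $\R^d$ with $\cT_{p,q}(K)=\{z\in[0,1]^2:\rho+\sigma\le c\}$.
\end{theorem}

With $c=\max\{1/p',1/q\}$ this is an averaging operator of weak type and of restricted
strong type $(p,q)$ which is not of strong type.

The proofs rest on kernels with $\|K\|_z\approx N_1^\rho N_2^\sigma$. Such a kernel
behaves like an operator of rank one, taking a function with $N_1$ essential dyadic
levels to a function with $N_2$ levels. When $q<p'$ it is easy to spread the output,
by choosing the size of the kernel. The difficulty is to make every almost extremal
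\emph{input} occupy many levels. The heat kernel in dimension about $N^2$ does this,
since the $L^p$ mass of a Gaussian is then spread over about $N$ levels.

\medskip\noindent{\it This paper.}
Section \ref{review} collects facts about Lorentz spaces. The necessary conditions
and Theorem \ref{improve} are proved in \S\ref{necessary}. The Gaussian estimate,
which gives $N_1=N_2$, is in \S\ref{gauss}. We separate the two parameters in
\S\ref{random} for $q<p'$ and in \S\ref{dual} for $q=p'$. The pieces are put together in
\S\ref{conclusion}. Appendix \ref{convex} contains a lemma on convex sets, and
Appendix \ref{problems} lists the cases left open.

\section{Basic facts on Lorentz spaces}\label{review}
We work on $\R^D$ or $\Z^D$, and $|E|$ is Lebesgue or counting measure. With $\mu_f$
the distribution function, we use
$\|f\|_{p,r}=(r\int_0^\infty[\lambda\mu_f(\lambda)^{1/p}]^r\,d\lambda/\lambda)^{1/r}$,
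with the usual supremum for $r=\infty$. This decreases in $r$. See \cite{besh} for
normability, duality and real interpolation. Implicit constants may depend on $d$
and on the exponents, including $z$ and the number $\kappa$ below. They never depend
on $N,N_1,N_2,P$ or on an auxiliary dimension $D$.

If $\|K\|_z<\infty$ for some $z$, the form in \eqref{def} extends continuously to
$L^{p,1}\times L^{q',1}$, and by density all $\|K\|_z$ can be computed on simple
functions of bounded support. For kernels on $\Z^D$, and more generally for linear
operators $T$ on sequences, we define $\|T\|_z$ using finitely supported $f,g$.

\subsection{\it Levels}\label{levels}
A \emph{$(p,i)$-atom} is a function bounded by $2^{-i/p}\one_E$ for some $E$ with
$|E|\le2^i$. Every simple function is a finite sum $f=\sum_i c_if_i$ of multiples of
disjointly supported $(p,i)$-atoms, with $\|c\|_{\ell^r}\lc\|f\|_{p,r}$. For this one
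takes $c_i=2^{i/p}f^*(2^{i-1})$ and restricts $f$ to
$\{f^*(2^i)<|f|\le f^*(2^{i-1})\}$. Conversely, any such sum satisfies
$f^*(2^{j+1})\le\sup_{i>j}|c_i|2^{-i/p}$, and so $\|f\|_{p,r}\lc\|c\|_{\ell^r}$.

Decompose $f$ and $g$ in this way and apply the Riesz--Thorin theorem to the matrix
$\inn{Tf_i}{g_j}$. This gives
\begin{equation}\label{logconvex}
\|T\|_{(1-t)z+tz'}\lc\|T\|_{z}^{1-t}\|T\|_{z'}^t,\qquad 0<t<1 .
\end{equation}

\begin{lemma}\label{onepoint}
Let $\Omega\subset[0,1]^2$ be convex, with interior point $z_0$. Suppose that
$\|T\|_z\lc N_1^\rho N_2^\sigma$ for all $z\in\Omega$ and that the reverse inequality
holds at $z_0$. Then $\|T\|_z\approx N_1^\rho N_2^\sigma$ for all $z\in\Omega$.
\end{lemma}
\begin{proof}
Given $z\in\Omega$, write $z_0=(1-t)z+tz'$ with $z'\in\Omega$, $0<t<1$, and use
\eqref{logconvex}.
\end{proof}

For a fixed $0<\kappa<\min\{1/p,1/q'\}$ and for $N\ge1$ put
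\[
w_N(t)=\min\{t,1/t\}^{\kappa/N},\qquad w_N(0)=0 .
\]
Then $t^\kappa w_N(t/a)$ is nondecreasing, and uniformly in $a>0$
\begin{equation}\label{wsum}
\big\|\{w_N(2^i/a)\}_{i\in\Z}\big\|_{\ell^u}\lc N^{1/u},\qquad 1\le u\le\infty .
\end{equation}
The decomposition into atoms, \eqref{wsum} and H\"older's inequality give the next lemma.

\begin{lemma}\label{restricted}
If $T$ is a positive operator with
\[
\inn{T\one_E}{\one_F}\lc|E|^{1/p}|F|^{1/q'}w_{N_1}(|E|/a)\,w_{N_2}(|F|/b),
\]
then $\|T\|_z\lc N_1^\rho N_2^\sigma$ on $[0,1]^2$. If the right side is a sum of two
such terms, the two resulting bounds add.
\end{lemma}

\subsection{\it Sequences of functions}
If the $f_j$ have disjoint supports, their distribution functions add. The reverse
Minkowski inequality in $L^{r/p}$ then shows that
\begin{equation}\label{lowerest}
\sum_j\|f_j\|_{p,r}^p\le\Big\|\sum_jf_j\Big\|_{p,r}^p,\qquad r\le p .
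\end{equation}
We also need the embedding $\ell^p(L^{p,s})\hookrightarrow L^{p,s}(\ell^2)$, that is,
\begin{equation}\label{upperest}
\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_{p,s}
\lc\Big(\sum_j\|h_j\|_{p,s}^p\Big)^{1/p},\qquad p<2,\quad p\le s\le\infty .
\end{equation}
It is a case of \cite[Proposition 4.1]{st}, and rests on the Stein--Taibleson--Weiss
form of the triangle inequality in $L^{p/2,s/2}$. It applies to sequences, viewed as
step functions.

\section{Necessary conditions}\label{necessary}
\subsection{\it Admissibility and symmetry}\label{adm}
Let $\cT_{p,q}(K)$ be nonempty. It is convex by \eqref{logconvex}. The function
$z\mapsto\|K\|_z$ increases in $\rho$ and in $\sigma$. It is a supremum of continuous
functions, so the sets $\{z:\|K\|_z\le n\}$ are closed. Thus $\cT_{p,q}(K)$ is
admissible, and so is its intersection with $R_p$. With $\check f(x)=f(-x)$ we have
$\inn{K*f}g=\inn{K*\check g}{\check f}$, and therefore
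\begin{equation}\label{mirror}
(\rho,\sigma)\in\cT_{p,q}(K)\iff(\sigma,\rho)\in\cT_{q',p'}(K),
\end{equation}
with equal norms. This proves necessity in Theorems \ref{offdiag} and \ref{diag}.
It also reduces all the constructions to the case $q\le p'$.

\subsection{\it Proof of Theorem \ref{improve}}
We use widely separated translates, as in \cite{hormander}, with a different number
of copies for each level. Put $t=s'$ and $\delta=1/p'-1/t=1/r'$, so that
$0<\delta\le1/p'$. Assume $|\inn{K*f}g|\le\|f\|_{p,1}\|g\|_{p',t}$. Let $f_i$ be
$(p,i)$-atoms, for $i$ in a finite set, and let $\|g\|_{p'}=1$. All these functions
are taken to be simple and of bounded support. After multiplying the $f_i$ by
unimodular constants, $B_i=\inn{K*f_i}g\ge0$. By \S\ref{levels} it suffices to show
that $M:=\sum_iB_i^{1/\delta}\lc1$. We may assume $M>0$.

Let $m_i=\max_k2^{-|i-k|/2}B_k^{1/\delta}$, so that $\sum_im_i\lc M$. Choose $L$ with
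$2^{L-i}m_i\ge1$ for all $i$, and put
\[
n_i=\lceil2^{L-i}m_i\rceil,\qquad h_i=2^{(i-L)/p'}m_i^{-\delta}.
\]
For widely separated points $x_{i\nu}$ define
\[
F=\sum_i\sum_{\nu=1}^{n_i}2^{(i-L)/p}f_i(\cdot-x_{i\nu}),\qquad
G=\sum_i\sum_{\nu=1}^{n_i}h_i\,g(\cdot-x_{i\nu}).
\]
Then $|F|\le2^{-L/p}$, and $F$ is supported on a set of measure $O(2^LM)$. So
$\|F\|_{p,1}\lc M^{1/p}$. With $H(\lambda)=\lambda^{p'}\mu_g(\lambda)$ we have
\[
\lambda^{p'}\mu_G(\lambda)=\sum_in_ih_i^{p'}H(\lambda/h_i)
\le2\sum_im_i^{p'/t}H(\lambda/h_i).
\]
Now $\int H\,d\lambda/\lambda=1/p'$, and $h_k/h_i\ge2^{(k-i)/(2p')}$ for $k>i$. Since
$\mu_g$ is monotone, it follows that $\sum_iH(\lambda/h_i)\lc1$. By H\"older's
inequality the last display has norm $O(M^{p'/t})$ in $L^{t/p'}(d\lambda/\lambda)$.
This means $\|G\|_{p',t}\lc M^{1/t}$.

As $K*f_i\in L^p$, the terms of $\inn{K*F}G$ that involve two different points
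$x_{i\nu}$ tend to zero when the separation grows. The other terms add up to
\[
\sum_in_i2^{(i-L)/p}h_iB_i\ge\sum_im_i^{1-\delta}B_i\ge M .
\]
Hence $M\lc M^{1/p+1/t}=M^{1-\delta}$, and $M\lc1$. \qed

\section{Gaussians in high dimensions}\label{gauss}
In this section $1<p<q<\infty$. Write $\alpha=1/p$ and $\beta=1/q'$, so that
$\alpha+\beta>1$.

\begin{proposition}\label{gaussprop}
Let $\kappa>0$ be sufficiently small, depending on $p,q$. For every $N\ge1$ there are
a finitely supported $k\ge0$ on $\Z^d$ and $a,b>0$ such that
\begin{equation}\label{gaussbound}
\inn{k*\one_E}{\one_F}\lc|E|^\alpha|F|^\beta w_N(|E|/a)\,w_N(|F|/b)
\end{equation}
for all finite $E,F$, and $\|k\|_z\approx N^{\rho+\sigma}$ on $[0,1]^2$. If $q=p'$,
then $a=b$.
\end{proposition}

The use of rearrangement in high dimensions goes back to the proof of the sharp Young
inequality by Brascamp and Lieb \cite{bl}, where only the exponential order in the
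dimension matters. Here we need the exact polynomial factor. We obtain it by a change
of measure of Bahadur--Rao type \cite{br}.

\subsection{\it The estimate on $\R^{2n}$}
Let $n=\max\{n_0,\lceil N^2\rceil\}$, with $n_0=n_0(p,q)\ge3$ large. On $\R^{2n}$ put
$G_A(x)=e^{-\pi|x|^2/A}$ and $G=G_1$. For $A,B>0$ and
$\operatorname{Re}\zeta_1,\operatorname{Re}\zeta_2>0$,
\begin{equation}\label{gaussint}
\iint e^{-\pi\zeta_1|x|^2/A}\,G(x-y)\,e^{-\pi\zeta_2|y|^2/B}\,dx\,dy
=\Big(\frac{AB}{\zeta_1\zeta_2+B\zeta_1+A\zeta_2}\Big)^n .
\end{equation}
In particular $\inn{G*G_A}{G_B}=(AB/S)^n$, where $S=1+A+B$.

We estimate $\inn{G*\one_E}{\one_F}$. By the Riesz rearrangement inequality we may
assume that $E$ and $F$ are balls centered at the origin. Define $A,B$ by
$E=\{\pi|x|^2\le\alpha nA\}$ and $F=\{\pi|y|^2\le\beta nB\}$. Then
\begin{equation}\label{volumes}
|E|=(\alpha nA)^n/n!,\qquad |F|=(\beta nB)^n/n! .
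\end{equation}
Consider $U=\pi|x|^2/A$ and $V=\pi|y|^2/B$ as random variables for the probability
density proportional to $G_A(x)G(x-y)G_B(y)$. Then
\begin{gather*}
\inn{G*\one_E}{\one_F}=e^{(\alpha+\beta)n}(AB/S)^nJ,\\
J=\E\big[e^{U-\alpha n}e^{V-\beta n}\one_{\{U\le\alpha n,\,V\le\beta n\}}\big].
\end{gather*}
Clearly $J$ is at most the supremum of the density of $(U,V)$. For $\zeta_j=1+i\xi_j$,
the squared modulus of the denominator in \eqref{gaussint} is
\[
S^2+\xi_1^2\xi_2^2+(1+2B)\xi_1^2+(1+2A)\xi_2^2+(B\xi_1+A\xi_2)^2\ge S^2+|\xi|^2 .
\]
So the characteristic function of $(U,V)$ is bounded by $(1+|\xi|^2/S^2)^{-n/2}$.
Fourier inversion gives
\begin{equation}\label{Jbound}
J\le\frac{S^2}{2\pi(n-2)}\le\frac{S^2}n .
\end{equation}

Let $\Theta(A,B)=A^{1-\alpha}B^{1-\beta}/S$. As a function of $(\log A,\log B)$,
$\log\Theta$ has negative definite Hessian everywhere. It has a critical point at
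\[
A_0=\frac{1-\alpha}{\alpha+\beta-1},\qquad B_0=\frac{1-\beta}{\alpha+\beta-1}.
\]
Let $\Theta_0,S_0$ be the values of $\Theta,S$ there, and let $a,b$ be the
corresponding volumes in \eqref{volumes}. With
$\Delta=|\log(A/A_0)|+|\log(B/B_0)|$ we have $S\le S_0e^\Delta$. By concavity,
$\Theta\le\Theta_0e^{-c\min\{\Delta,\Delta^2\}}$ for some $c=c(p,q)>0$. Considering
$\Delta\le1$ and $\Delta>1$ separately, we get for large $n_0$
\[
S^2(\Theta/\Theta_0)^n\lc e^{-\sqrt n\Delta}\le w_N(|E|/a)\,w_N(|F|/b).
\]
The second inequality holds because $n\Delta=|\log(|E|/a)|+|\log(|F|/b)|$ and because
$\kappa/N\le n^{-1/2}$ for small $\kappa$.

Put $\Lambda=e^{(\alpha+\beta)n}a^{-\alpha}b^{-\beta}(A_0B_0/S_0)^n$ and
$K_0=n\Lambda^{-1}G$. Since $|E|=a(A/A_0)^n$ and $|F|=b(B/B_0)^n$,
\[
\inn{K_0*\one_E}{\one_F}=nJ\,(\Theta/\Theta_0)^n|E|^\alpha|F|^\beta .
\]
By \eqref{Jbound}, the kernel $K_0$ satisfies \eqref{gaussbound} on $\R^{2n}$.

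Next take $f=e^{\alpha n}a^{-\alpha}G_{A_0}$ and $g=e^{\beta n}b^{-\beta}G_{B_0}$. Then
$\inn{K_0*f}g=n$. By Stirling's formula
$\|f\|_p=(e^nn!/n^n)^\alpha\lc N^\alpha$, and likewise $\|g\|_{q'}\lc N^\beta$. Thus
\begin{equation}\label{gausslower}
\|K_0\|_{(1/p',1/q)}\gc N^{2-\alpha-\beta}=N^{1/p'+1/q}.
\end{equation}

\subsection{\it Discretization}\label{discr}
Replace $f,g$ by smaller nonnegative step functions of bounded support, on a fine grid
$\tau\Z^{2n}$, so that still $\inn{K_0*f}g\ge n/2$. With $Q=[0,\tau)^{2n}$ put
\[
k_0(\nu)=|Q|^{-\alpha-\beta}\int_Q\int_QK_0(\tau\nu+x-y)\,dx\,dy,\qquad\nu\in\Z^{2n}.
\]
The bilinear form of $k_0$ is $|Q|^{-\alpha-\beta}$ times that of $K_0$ on the
corresponding step functions. Hence $k_0$ satisfies \eqref{gausslower}, and it satisfies
\eqref{gaussbound} with $a/|Q|$ and $b/|Q|$. By positivity both properties persist if we
set $k_0=0$ outside a large finite set.

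\subsection{\it Lowering the dimension}
The following variant of the Coifman--Weiss transference argument \cite{cw} has
constants independent of $D$.

\begin{lemma}\label{transfer}
Let $k_0\ge0$ be finitely supported on $\Z^D$, with
$\inn{k_0*\one_E}{\one_F}\le\Phi(|E|,|F|)$. Suppose that for some $0<\vartheta<1$,
\[
\Phi(ut_1,vt_2)\le u^\vartheta v^{1-\vartheta}\Phi(t_1,t_2),\qquad0\le u,v\le1 .
\]
Given $z_0$, there is a finitely supported $k\ge0$ on $\Z^d$ with
$\inn{k*\one_E}{\one_F}\le2\Phi(|E|,|F|)$ and $\|k\|_{z_0}\ge\frac12\|k_0\|_{z_0}$.
\end{lemma}

\begin{proof}
Choose finitely supported $f,g\ge0$ which realize at least half of $\|k_0\|_{z_0}$.
Let $Q\subset\Z^D$ be a cube containing their supports, so large that
$|Q\cap(Q-\nu)|\ge|Q|/2$ for all $\nu\in\supp k_0$. Let $\pi:\Z^D\to\Z^d$ be a
homomorphism which is injective on $Q$, and let $k$ be the push-forward of $k_0$. The
push-forwards of $f,g$ have the same distribution as $f,g$, so the lower bound follows
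from positivity.

For nonempty finite $E,F\subset\Z^d$ and $x\in\Z^d$ let
$E_x=\{y\in Q:x+\pi y\in E\}$, and define $F_x$ in the same way. Then $|E_x|\le|E|$
and $\sum_x|E_x|=|Q||E|$, and similarly for $F$. By H\"older's inequality,
\begin{align*}
\tfrac12|Q|\inn{k*\one_E}{\one_F}&\le\sum_x\inn{k_0*\one_{E_x}}{\one_{F_x}}\\
&\le\Phi(|E|,|F|)\sum_x\Big(\frac{|E_x|}{|E|}\Big)^\vartheta
\Big(\frac{|F_x|}{|F|}\Big)^{1-\vartheta}\le|Q|\,\Phi(|E|,|F|).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{gaussprop}]
Assume also $2\kappa\le\alpha+\beta-1$. Apply Lemma \ref{transfer} to the kernel of
\S\ref{discr}, with $\vartheta=\alpha-\kappa$ and $z_0=(1/p',1/q)$. This gives
\eqref{gaussbound} and the lower bound at $z_0$. Lemmas \ref{restricted} and
\ref{onepoint} give the rest.
\end{proof}

\section{Random signs and the case $q<p'$}\label{random}
Let $1<p\le q<p'$, so that $p<2$. Put $\Omega=[0,1]^2$ if $p<q$, and $\Omega=R_p$ if
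$p=q$.

\begin{proposition}\label{randomprop}
Let $N_1,N_2\ge1$. For all sufficiently large integers $P$ there is a finitely
supported kernel $k_P$ on $\Z^d$ with
\[
\|k_P\|_z\approx N_1^\rho N_2^\sigma,\qquad z\in\Omega .
\]
If $p=q$ and $0<\gamma<d(1/p-1/2)$, then $\|\widehat{k_P}\|_{C^\gamma}\to0$ as
$P\to\infty$.
\end{proposition}

We use Proposition \ref{gaussprop} with target $\ell^2$. A further convolution with
random signs retains only the $\ell^2$ norm of the output, and a slowly varying
amplitude then prescribes its levels. For other uses of flat or random kernels in
multiplier counterexamples see \cite{cf}, \cite{slavikova}.

Let $\epsilon(y)$, $y\in\Z^d$, be independent symmetric signs. For $i\in\Z^d$ put
$Q_i=Pi+\{0,\dots,P-1\}^d$ and $W_i=\epsilon\one_{Q_i}$.

\begin{lemma}\label{signs}
Let $1<v<2$, $2\le u<v'$ and $\delta>0$. Let $I\subset\Z^d$ be finite, and let $h$ be a
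finitely supported real sequence. With probability tending to $1$ as $P\to\infty$,
the following statements hold.

(i) $\|\widehat{W_i}\|_\infty\le P^{d/2}\log P$ for $i\in I$.

(ii) For all finitely supported sequences $h_i$, $i\in I$,
\[
P^{-d/u}\Big\|\sum_{i\in I}W_i*h_i\Big\|_u
\le C_u\Big(\sum_{i\in I}\|h_i\|_2^2\Big)^{1/2}+\delta\max_{i\in I}\|h_i\|_v .
\]

(iii) For each $i\in I$ there are at least $P^d/8$ points $x\in Q_i$ with
$x-\supp h\subset Q_i$ and $|\epsilon*h(x)|\ge\|h\|_2/2$.
\end{lemma}

\begin{proof}
We use the bounded differences inequality \cite{mcd}. It implies that a function of
$O(P^d)$ independent signs, which changes by $O(1)$ when one sign is flipped, deviates
from its mean by more than $\frac12P^{d/2}\log P$ with probability $O(e^{-c\log^2P})$.
We can therefore control polynomially many such functions at once.

(i) Apply this to the values of $\widehat{W_i}$ on a grid of mesh $P^{-d-1}$, and use
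$\nabla\widehat{W_i}=O(P^{d+1})$.

(ii) Fix an integer $n\ge u/2$. For $l\in\{1,n\}$ consider the sums
\[
\sum_x\prod_{j=1}^{2l}W_{i_j}(x-y_j),\qquad i_j\in I,\quad y_j\in\Z^d .
\]
Flipping one sign changes such a sum by at most $4l$. The sum is invariant under a common
translation of the $y_j$, and it vanishes unless $y_j-y_1=O(P)$ for all $j$. So there
are only polynomially many of these sums. We may assume that each is within
$P^{d/2}\log P$ of its mean, and that (i) holds.

Normalize $\max_i\|h_i\|_v=1$ and put $H^2=\sum_i\|h_i\|_2^2$. Since $u'>v$, we can
define $\tau$ by $\tau^{1-v/u'}=(\log P)^{-2}$. Split $h_i=h_i'+h_i''$, where $h_i'$ is
the part with $|h_i|>\tau$. Then
\[
\|h_i'\|_1\le\tau^{1-v},\qquad\|h_i''\|_{u'}\le(\log P)^{-2}.
\]
By (i) and interpolation with the $\ell^1\to\ell^\infty$ bound, convolution with $W_i$
maps $\ell^{u'}$ to $\ell^u$ with norm at most $P^{d/u}\log P$. Thus the $h_i''$
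contribute $o(1)$ to the left side of (ii).

For fixed sequences $h_i'$, the value $\sum_iW_i*h_i'(x)$ is a Rademacher sum with
variance $\sum_i\one_{Q_i}*|h_i'|^2(x)$. These variances are at most $H^2$, and their sum
over $x$ is at most $P^dH^2$. Expand the $2l$-th power, replace each of the sums above by
its mean, and use Khinchine's inequality. We obtain, for all $h_i'$ at once,
\[
\Big\|\sum_iW_i*h_i'\Big\|_{2l}^{2l}
\le C_lP^dH^{2l}+P^{d/2}(\log P)\,(|I|\tau^{1-v})^{2l}.
\]
The last term is $o(P^d)$. H\"older's inequality between $\ell^2$ and $\ell^{2n}$ now
yields (ii) for large $P$.

(iii) The fourth moment of $\epsilon*h(x)$ is at most $3\|h\|_2^4$. By the
Paley--Zygmund inequality, $|\epsilon*h(x)|\ge\|h\|_2/2$ with probability at least
$3/16$. The events at $x$ and $x'$ are independent unless
$x-x'\in\supp h-\supp h$. So the number of points in question has mean at least
$(\frac3{16}-o(1))P^d$ and variance $O(P^d)$. Apply Chebyshev's inequality.
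\end{proof}

\begin{proof}[Proof of Proposition \ref{randomprop}]
Define $v$ by $1/v=1/p-\kappa$. Take $\kappa$ so small that Proposition
\ref{gaussprop} applies to the pair $(p,2)$, that $v'>\max\{2,q\}$, and that $v<q$ in
the case $p<q$. Fix $u$ with $\max\{2,q\}<u<v'$. Let $k$ be $N_1^{-1/2}$ times the
kernel of Proposition \ref{gaussprop} for $(p,2)$ and $N=N_1$, and let
$\phi(t)=t^{1/p}w_{N_1}(t/a)$. By that proposition, \S\ref{levels} and \eqref{wsum},
\begin{equation}\label{hilbert}
\sup_{\|f\|_{p,r}\le1}\|k*f\|_2\approx N_1^{1/r'},\qquad
\|k*\one_E\|_2\lc\phi(|E|).
\end{equation}
Define $\psi$ on $\Z^d$ by $\psi(je_1)=j^{-1/q}$ for $1\le j\le2^{N_2}$, and $\psi=0$
elsewhere. Then $\|\psi\|_{q,s}\approx N_2^{1/s}$.

Fix an interior point $z_0=(1/r_0',1/s_0)$ of $\Omega$. Choose a finitely supported
$f^\circ\ge0$ with $\|f^\circ\|_{p,r_0}=1$ and $\|k*f^\circ\|_2\gc N_1^{1/r_0'}$. For
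large $P$ choose signs as in Lemma \ref{signs}, with $I=\supp\psi$, $h=k*f^\circ$ and
$\delta=\min\{1,\phi(1)\}/\|k\|_1$. Set
\[
k_P=P^{-d/q}\sum_i\psi(i)\,W_i*k .
\]

{\it Reduction to a sequence estimate.} Given $f$, let $f_j=f\one_{Q_j}$ and
\[
F_m=\sum_i\psi(i)\,W_i*k*f_{m-i},\qquad m\in\Z^d .
\]
Then $k_P*f=P^{-d/q}\sum_mF_m$. For large $P$, $F_m$ is supported in $Pm+[-P,3P)^d$.
By Lemma \ref{signs} (ii), $\|F_m\|_u\lc P^{d/u}\omega(m)$, where
\[
\omega(m)=\Big(\sum_j\psi(m-j)^2\theta_j^2\Big)^{1/2},\qquad
\theta_j=\|k*f_j\|_2+\min\{1,\phi(1)\}\|f_j\|_v .
\]
Consider the linear map $c\mapsto\sum_mc(m)F_m/\omega(m)$, omitting the terms with
$\omega(m)=0$. By the support property, its norm is $O(P^d)$ on $\ell^1$ and
$O(P^{d/u})$ on $\ell^u$. As $1<q<u$, real interpolation gives
\begin{equation}\label{omega}
\|k_P*f\|_{q,s}\lc\|\omega\|_{q,s}.
\end{equation}

{\it The upper bound for $p=q$.} Here $r\le p\le s$, and
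$\theta_j\lc N_1^\rho\|f_j\|_{p,r}$ by \eqref{hilbert}. Inequalities \eqref{upperest}
and \eqref{lowerest} give
\[
\|\omega\|_{p,s}\lc\|\psi\|_{p,s}\|\theta\|_p\lc N_1^\rho N_2^\sigma\|f\|_{p,r}.
\]

{\it The upper bound for $p<q$.} First let $|f|\le\one_E$ and $t_j=|E\cap Q_j|$. The
function $\phi(t)t^{-1/v}$ is nondecreasing and the $t_j$ are integers, so
\eqref{hilbert} gives
\[
\theta_j\lc\phi(t_j)\le\phi(|E|)(t_j/|E|)^{1/v}.
\]
Thus $\|\theta\|_v\lc\phi(|E|)$. Since $v<2$, we have $\omega^v\le\psi^v*\theta^v$.
Since $q/v>1$, convolution with an $\ell^1$ sequence is bounded on $\ell^{q/v,s/v}$, by
real interpolation. Hence
\[
\|k_P*f\|_{q,s}\lc\|\psi\|_{q,s}\|\theta\|_v\lc N_2^\sigma\phi(|E|).
\]
For general $f$ we decompose into atoms and use the normability of $\ell^{q,s}$ and
\eqref{wsum}. This gives $\|k_P*f\|_{q,s}\lc N_1^\rho N_2^\sigma\|f\|_{p,r}$.

{\it The lower bound.} At the points of $Q_i$ provided by Lemma \ref{signs} (iii) we have
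$|k_P*f^\circ|\ge\frac12P^{-d/q}\psi(i)\|h\|_2$. Therefore
\[
\|k_P*f^\circ\|_{q,s_0}\gc\|h\|_2\|\psi\|_{q,s_0}\gc N_1^{1/r_0'}N_2^{1/s_0},
\]
and Lemma \ref{onepoint} applies.

Finally let $p=q$ and keep $N_1,N_2$ fixed. Then $\widehat{k_P}$ is a trigonometric
polynomial of degree $O(P)$, of size $O(P^{d/2-d/p}\log P)$ by Lemma \ref{signs} (i).
The last assertion follows from Bernstein's inequality.
\end{proof}

\section{The line of duality}\label{dual}
Let $1<p<2$, $q=p'$ and $\alpha=1/p$. The choice $q<u<v'$ of \S\ref{random} is no longer
possible. We use a sparse positive kernel in place of the random signs.

\begin{proposition}\label{dualprop}
For $N_1,N_2\ge1$ there is a finitely supported $k\ge0$ on $\Z^d$ with
$\|k\|_z\approx N_1^\rho N_2^\sigma+N_1^\sigma N_2^\rho$ on $[0,1]^2$.
\end{proposition}

We need the standard isoperimetric fact that a set $V\subset\Z^m$ contains at most
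$|V|\log_2|V|$ pairs of nearest neighbors, whatever $m$ is. To see this, cut $V$ by a
hyperplane perpendicular to an axis into nonempty parts of sizes $v_1\le v_2$. At most
$v_1$ pairs are separated. Now use induction and
$v_1\log_2(2v_1)+v_2\log_2v_2\le|V|\log_2|V|$.

\begin{proof}[Proof of Proposition \ref{dualprop}]
We may assume $N_1\le N_2$. Take $\kappa$ so small that Proposition \ref{gaussprop}
applies, that $\vartheta:=\alpha-\kappa>1/2$, and that $\alpha+\kappa<1$. Let $k_1$ be
the kernel of that proposition for $N=N_1$, and put
$\phi_j(t)=t^\alpha w_{N_j}(t/a)$ for $j=1,2$. With $m=\lfloor2^{N_2}\rfloor$, define on
$\Z^d\times\Z^m$
\[
k_0=N_1^{-1/q}\sum_{i=1}^mi^{-1/q}\,k_1\otimes\delta_{e_i}.
\]

{\it Step 1.} We claim that for $t_i\ge0$ and $t=\sum_it_i$,
\begin{equation}\label{column}
\sum_{i=1}^mi^{-1/q}\phi_1(t_i)\lc N_1^{1/q}\phi_2(t).
\end{equation}
Assume $t>0$, and put $L=t/a$ and $\tau=\kappa/N_1$. Recall that $1/q=1-\alpha$. For
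$i\le L$ use $\phi_1(t_i)\le a^\tau t_i^{\alpha-\tau}$. By H\"older's inequality these
terms contribute at most
\[
a^\tau t^{\alpha-\tau}\Big(\sum_{i\le\min\{L,m\}}
i^{-\frac{1-\alpha}{1-\alpha+\tau}}\Big)^{1-\alpha+\tau}
\lc N_1^{1/q}t^\alpha\min\{1,m/L\}^\tau .
\]
For $i>L$ use $\phi_1(t_i)\le a^{-\tau}t_i^{\alpha+\tau}$. These terms contribute at most
\[
a^{-\tau}t^{\alpha+\tau}\Big(\sum_{i>L}
i^{-\frac{1-\alpha}{1-\alpha-\tau}}\Big)^{1-\alpha-\tau}
\lc N_1^{1/q}t^\alpha\min\{1,L\}^\tau .
\]
The first group is empty if $L<1$, and the second is empty if $L\ge m$. Since
\[
\min\{L,1,m/L\}^\tau\le\min\{L,1,m/L\}^{\kappa/N_2}\le2^\kappa w_{N_2}(L),
\]
the claim follows.

{\it Step 2.} We show that
\begin{equation}\label{twoterms}
\inn{k_0*\one_E}{\one_F}\lc\phi_1(|E|)\phi_2(|F|)+\phi_2(|E|)\phi_1(|F|).
\end{equation}
Let $\mu(y)$ and $\nu(y)$ be the sizes of the fibers of $E$ and $F$ over $y\in\Z^m$. By
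\eqref{gaussbound}, the left side is bounded by a constant times
\begin{equation}\label{edges}
N_1^{-1/q}\sum_{y,i}i^{-1/q}\phi_1(\mu(y))\,\phi_1(\nu(y+e_i)).
\end{equation}
Number the points of $\supp\mu$ by decreasing value of $\mu$, starting from $1$. For
$l\ge0$ let $Y_l$ consist of the points with number in $[2^l,2^{l+1})$. Then
$\mu\le2^{-l}|E|$ on $Y_l$. Define $Y_l'$ from $\nu$ in the same way, and let
$\nu_1^*\ge\nu_2^*\ge\dots$ be the values of $\nu$.

Consider first the terms with $y\in Y_l$ and $y+e_i\in Y'_{l'}$, where $l'\ge l$. For
$y\in Y_l$ let $t(y)\le|F|$ be the sum of $\nu(y+e_i)$ over these $i$. Group the points
of $\supp\nu$ according to the intervals of numbers $[j2^l,(j+1)2^l)$, $j\ge1$. By the
isoperimetric inequality, each group is joined to $Y_l$ by at most $(l+1)2^{l+1}$ pairs
of neighbors. Hence
\[
\sum_{y\in Y_l}t(y)\le(l+1)2^{l+1}\sum_{j\ge1}\nu^*_{j2^l}\le2(l+1)|F| .
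\]
We use \eqref{column}, the monotonicity of $\phi_j(t)t^{-\vartheta}$, and H\"older's
inequality. The terms under consideration contribute to \eqref{edges} at most a constant
times
\begin{align*}
\sum_l\sum_{y\in Y_l}\phi_1(\mu(y))\phi_2(t(y))
&\le\phi_1(|E|)\phi_2(|F|)\sum_l2^{-l\vartheta}
\sum_{y\in Y_l}\Big(\frac{t(y)}{|F|}\Big)^\vartheta\\
&\le\phi_1(|E|)\phi_2(|F|)\sum_l2^{l(1-2\vartheta)}(2l+2)^\vartheta .
\end{align*}
The series converges because $\vartheta>1/2$. The terms with $l'<l$ are treated in the
same way, with $E$ and $F$ interchanged. This proves \eqref{twoterms}.

{\it Step 3.} Let $Tf=k_0*(f\otimes\delta_0)$, for $f$ on $\Z^d$. By \eqref{gaussbound},
\eqref{column} and Lemma \ref{restricted}, $\|T\|_z\lc N_1^\rho N_2^\sigma$. Moreover
$\|Tf\|_q\approx(N_2/N_1)^{1/q}\|k_1*f\|_q$, so the reverse inequality holds at the
strong type point $(1/q,1/q)$. Lemma \ref{onepoint} gives
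$\|k_0\|_z\ge\|T\|_z\gc N_1^\rho N_2^\sigma$ for all $z$.

Now apply Lemma \ref{transfer} to \eqref{twoterms}, with $z_0=(1/3,2/3)$. By Lemma
\ref{restricted} the resulting kernel $k$ satisfies the asserted upper bound. On the
triangle $\rho\le\sigma$ this bound is at most $2N_1^\rho N_2^\sigma$, so Lemma
\ref{onepoint} gives the lower bound there. The other triangle follows by the symmetry in
\eqref{mirror}.
\end{proof}

\section{Conclusion of the proofs of Theorems \ref{offdiag}, \ref{diag}
and \ref{positive}}\label{conclusion}

\subsection{\it From $\Z^d$ to $\R^d$}\label{toR}
Let $k$ be finitely supported on $\Z^d$. Let $\eta$ be a real, even, bounded and rapidly
decreasing function, and put $K=\sum_\nu k(\nu)(\eta*\eta)(\cdot-\nu)$. With
$S_tf(\nu)=\eta*f(\nu+t)$,
\[
\inn{K*f}g=\int_{[0,1)^d}\inn{k*S_tf}{S_tg}\,dt .
\]
The maps $S_t$ are uniformly bounded from $L^1$ to $\ell^1$ and from $L^\infty$ to
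$\ell^\infty$, and hence between the Lorentz spaces. So $\|K\|_z\lc\|k\|_z$. The reverse
inequality holds in two situations.

(a) Let $k\ge0$ and $\eta=\one_{[-1/2,1/2]^d}$. If $f\ge0$ is a sequence and
$\tilde f=\sum_\nu f(\nu)\one_{\nu+[0,1)^d}$, then $S_t\tilde f\ge2^{-d}f$ for
$t\in[0,1)^d$. Thus $\|K\|_z\gc\|k\|_z$. Here $K$ is nonnegative, bounded and compactly
supported.

(b) Let $\chi$ be a real Schwartz function with compactly supported Fourier transform and
orthonormal integer translates. Take $\widehat\eta\in C_c^\infty$ equal to $1$ on
$\supp\widehat\chi$. The map $\iota f=\sum_\nu f(\nu)\chi(\cdot-\nu)$ is bounded between
the Lorentz spaces, and $\inn{K*\iota f}{\iota g}=\inn{k*f}g$. Again
$\|K\|_z\gc\|k\|_z$. Here $\widehat K=\widehat\eta^{\,2}\,\widehat k$ is supported in a
fixed ball.

All the norms $\|K\|_z$ are invariant under modulation of $K$ and under the dilations
\begin{equation}\label{dilation}
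K\mapsto\lambda^{d(1-1/p+1/q)}K(\lambda\,\cdot).
\end{equation}

\subsection{\it Summation}
By \S\ref{adm} it remains to construct the kernels, and we may assume $q\le p'$. Let $C$
be admissible. Lemma \ref{convexlemma} provides a nonempty countable family of numbers
$c_\nu>0$ and $N_{1,\nu},N_{2,\nu}\ge1$ with
\begin{equation}\label{series}
\sum_\nu c_\nu N_{1,\nu}^\rho N_{2,\nu}^\sigma<\infty\ \text{ on }C,\qquad
\sup_\nu c_\nu N_{1,\nu}^\rho N_{2,\nu}^\sigma=\infty\ \text{ on }[0,1]^2\setminus C .
\end{equation}

{\it The case $q<p'$.} Let $\Omega$ be as in \S\ref{random}, so that $C\subset\Omega$.
Choose disjoint balls $B_\nu\subset\{1<|\xi|<2\}$. By Proposition \ref{randomprop},
\S\ref{toR} (b), a dilation and a modulation, there are kernels $K_\nu$ with
$\widehat{K_\nu}$ supported in the concentric ball $\frac12B_\nu$ and
\[
\|K_\nu\|_z\approx N_{1,\nu}^\rho N_{2,\nu}^\sigma,\qquad z\in\Omega,
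\]
uniformly in $\nu$. Since $(0,0)\in C$, the series $\sum_\nu c_\nu K_\nu$ converges in the
norm $\|\cdot\|_{(0,0)}$. The limit operator commutes with translations, so it is
convolution with a tempered distribution $K$. By \eqref{series}, $\|K\|_z<\infty$ on $C$.

Choose Schwartz functions $\varphi_\nu$ with $\|\varphi_\nu\|_1\lc1$, such that
$\widehat{\varphi_\nu}$ is supported in $B_\nu$ and equals $1$ on $\frac12B_\nu$. Then
$c_\nu K_\nu=K*\varphi_\nu$, so $c_\nu\|K_\nu\|_z\lc\|K\|_z$. Therefore $\|K\|_z=\infty$
on $\Omega\setminus C$. This proves Theorem \ref{offdiag} (i) and the first part of
Theorem \ref{diag}.

Let $p=q$, and let $\gamma_\nu$ increase strictly to $d(1/p-1/2)$. The dilation and
modulation used for $K_\nu$ depend only on $B_\nu$. So we can take $P=P_\nu$ in
Proposition \ref{randomprop} so large that
$\|c_\nu\widehat{K_\nu}\|_{C^{\gamma_\nu}}\le2^{-\nu}$. Then $\widehat K$ has the
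smoothness claimed in Theorem \ref{diag}.

{\it The case $q=p'$.} Let $C$ also be symmetric. Proposition \ref{dualprop} and
\S\ref{toR} (a) give compactly supported $K_\nu\ge0$ with
\[
\|K_\nu\|_z\approx N_{1,\nu}^\rho N_{2,\nu}^\sigma+N_{1,\nu}^\sigma N_{2,\nu}^\rho .
\]
The dilation \eqref{dilation} multiplies the $L^1$ norm by $\lambda^{-d(1/p-1/q)}$. So we
can arrange that $K_\nu$ is supported in the unit ball and that
$c_\nu\|K_\nu\|_1\le2^{-\nu}$. Let $K=\sum_\nu c_\nu K_\nu$. By \eqref{series} and the
symmetry of $C$, we have $\|K\|_z<\infty$ on $C$. By positivity
$\|K\|_z\ge\sup_\nu c_\nu\|K_\nu\|_z$, which is infinite off $C$. Dividing by $\|K\|_1$
finishes the proof of Theorem \ref{offdiag}.

{\it Theorem \ref{positive}.} Repeat the last argument with the kernels of Proposition
\ref{gaussprop}, taking $N=2^\nu$ and $c_\nu=\nu^{-2}2^{-c\nu}$. \qed

\appendix
\section{Admissible sets as sets of convergence}\label{convex}

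\begin{lemma}\label{convexlemma}
For every admissible set $C$ there is a nonempty countable family of numbers $c_\nu>0$,
$N_{1,\nu},N_{2,\nu}\ge1$ satisfying \eqref{series}.
\end{lemma}

\begin{proof}
The set $C^\sharp=\{(\pm\rho,\pm\sigma):(\rho,\sigma)\in C\}$ is convex. It is the union
of an increasing sequence of nonempty compact sets $C_n$, $n\ge0$. It suffices to find
affine functions $\ell_\nu$ with $\sum_\nu e^{\ell_\nu}<\infty$ on $C^\sharp$ and
$\sup_\nu\ell_\nu=\infty$ on $[-1,1]^2\setminus C^\sharp$. Indeed, on $[0,1]^2$ the
functions $\max_{\pm,\pm}\ell_\nu(\pm\rho,\pm\sigma)$ are affine with nonnegative slopes,
and their exponentials satisfy \eqref{series}. Adding the constant function $1$ makes the
family nonempty.

Let $D$ be the closure of $C^\sharp$, and let $Z$ be the closure of $D\setminus C^\sharp$.
We claim that every $z\in Z\cap C^\sharp$ is an extreme point of $C^\sharp$. Suppose
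instead that $z$ is the midpoint of a nondegenerate segment $J\subset C^\sharp$. Recall
that $C^\sharp$ contains the relative interior of $D$. As $z\in Z$, the point $z$ is not
in this relative interior. So $D$ is two-dimensional and $J$ lies on a supporting line.
The triangle spanned by $J$ and an interior point of $D$ is then a neighborhood of $z$ in
$D$, and it is contained in $C^\sharp$. This contradicts $z\in Z$.

For $n,j\ge0$ define the compact sets
\begin{align*}
A_{n,j}&=\{z\in Z:2^{1-j}\le\dist(z,C_n)\le2^{2-j}\},\\
V_{n,j}&=C_n\cup\{z\in C_j:\dist(z,C_n)\ge2^{3-j}\}.
\end{align*}
They are disjoint. By the claim, $A_{n,j}$ is even disjoint from the convex hull of
$V_{n,j}$. The same is true for
\[
A_{n,-1}=\{z\in[-1,1]^2:\dist(z,D)\ge2^{-n}\},\qquad V_{n,-1}=D .
\]
Separate each point of $A_{n,j}$ strictly from $V_{n,j}$ by an affine function, pass to a
finite subcover, and multiply by a large constant. This gives a finite family
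$\mathcal L_{n,j}$ of affine functions with
\[
\max_{\ell\in\mathcal L_{n,j}}\ell\ge n\ \text{ on }A_{n,j},\qquad
\sum_{\ell\in\mathcal L_{n,j}}e^\ell\le2^{-n-j}\ \text{ on }V_{n,j}.
\]
A point of $C^\sharp$ lies in $V_{n,j}$ for all but finitely many pairs $(n,j)$. A point
of $[-1,1]^2\setminus C^\sharp$ lies, for every large $n$, in some $A_{n,j}$. So the
families $\mathcal L_{n,j}$ together have the required properties.
\end{proof}

\section{Open problems}\label{problems}
\subsection{} For $p=q$ we have described only the part of the Lorentz region inside
$R_p$. Theorem \ref{improve} and its dual are constraints on the remaining part. We do not
know the complete list of such constraints.

\subsection{} Which sets are Lorentz regions of positive kernels when $p<q$ and
$q\ne p'$? The proof of Proposition \ref{randomprop} uses cancellation. For instance, if
$p<q<p'$ and convolution with a positive measure is of restricted strong type $(p,q)$,
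must it be of weak type $(p,q)$?

\end{document}
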